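\documentclass[reqno,12pt,letterpaper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\newcommand{\II}{\mathcal{I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{A Counting Proof of the $h$-vector Inequalities for Weak Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Mason proved that no entry of the flag $h$-vector of the lattice of flats of a matroid increases under a rank-preserving weak map. We give a short proof that uses only counting. We write each entry as a sum of nonnegative terms indexed by single-element contractions, and order the ground set so that the sums for the two matroids can be compared term by term. The same argument covers weak maps that lower the rank.
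\end{abstract}

\maketitle

\section{Introduction}

Many invariants of a matroid can only drop when its elements are moved into more special position. Such a specialization is called a \emph{weak map}: for matroids $A$ and $B$ on one ground set, we write $A \to B$ if every independent set of $B$ is independent in $A$. Lucas \cite{L} established a number of inequalities of this kind, including one for the M\"obius function. More recently, Elias, Miyata, Proudfoot and Vecchi \cite{EMPV} did so for Chow polynomials.

This paper concerns the $h$-vectors of two complexes attached to a matroid $M$. The faces of the \emph{order complex} $\Delta(M)$ are the chains of flats other than the smallest and the largest flat. The faces of the \emph{independence complex} $\Delta_I(M)$ are the independent sets. Since $h$-numbers are alternating sums of face numbers, they cannot be compared just by comparing the numbers of faces. Nevertheless, Liu and Mason proved the following.

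\begin{thm}[\cite{LM}] \label{summarythm}
Let $A \to B$ be a weak map of matroids.
\begin{enumerate}
\item For all $k$, we have $h_k(\Delta(A)) \geq h_k(\Delta(B))$.
\item If $\rk A = \rk B$, then for all $k$ we have $h_k(\Delta_I(A)) \geq h_k(\Delta_I(B))$.
\end{enumerate}
\end{thm}

They derive (1) from their main theorem, which concerns the \emph{flag $h$-vector} $(h_S(M))$ of $\Delta(M)$. This is a refinement of the $h$-vector indexed by sets $S$ of ranks.

\begin{thm}[\cite{LM}] \label{mainthm}
Let $A \to B$ be a weak map between matroids of rank $d$. Then $h_S(A) \geq h_S(B)$ for every $S \subseteq \{1,\dots,d-1\}$.
\end{thm}

The case in which $A$ is uniform is due to Nyman and Swartz \cite{NS}. The only earlier proof of the general case that we know is the one in \cite{LM}. It uses the Cohen--Macaulay property to realize $h_S$ as a dimension in a quotient of the Stanley--Reisner ring, passes to the ring of an auxiliary poset, and then constructs and lifts a basis of a dual space. Part (2) of Theorem~\ref{summarythm}, and the maps in part (1) that lower the rank, are treated there with Stanley's monotonicity theorem \cite{S93}.

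We prove both theorems from the basic properties of flats and contraction. No rings, linear algebra, shellability or descent formulas are needed. The proof of Theorem~\ref{mainthm} consists of one recursion (Lemma~\ref{recursion}) and two short inductions (Corollary~\ref{nonneg} and Theorem~\ref{finalthm}), and it never uses that the ranks are equal.

The recursion has classical origins. Sorting chains by the first ground set element in a flat is the idea behind the edge labelings of Stanley \cite{S74} and Bj\"orner \cite{B}. The freedom to reorder at each step comes from the recursive atom orderings of Bj\"orner and Wachs \cite{BW}, and Lemma~\ref{recursion} can be read as an enumerative form of their construction for geometric lattices. We prove it directly. Our contribution is to spend this freedom on comparing two matroids.

In outline, we count only those chains whose smallest flat misses a given set $X$. This gives numbers $h_S(M,X)$ with $h_S(M,\emptyset) = h_S(M)$. Whenever the nonloops of $M$ are listed with $X$ first, $h_S(M,X)$ is a sum of numbers of the same kind for contractions of $M$. Given $A \to B$, we put the loops of $B$ at the end of the list. Every term for $B$ then has a matching term for $A$, and the remaining terms for $A$ are nonnegative.

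\section{Matroid Preliminaries}

Our reference for matroids is \cite{Ox}. All matroids have the same finite ground set $E$, and may have loops and parallel elements. We write $\II(M)$ for the collection of independent sets of $M$, $\rk_M$ for its rank function, and $\rk M$ for $\rk_M(E)$. A \emph{flat} is a set whose rank goes up when any new element is added. The set $0_M$ of loops lies in every flat, and it is the only flat of rank $0$.

To keep the ground set fixed, we retain a deleted or contracted element as a loop.

\begin{definition}
For $e \in E$, the \emph{deletion} $M \setminus e$ has as independent sets the members of $\II(M)$ that do not contain $e$. If $e$ is not a loop, the \emph{contraction} $M/e$ has as independent sets the sets $I \subseteq E \setminus \{e\}$ with $I \cup \{e\} \in \II(M)$.
\end{definition}

\begin{proposition} \label{flats}
The flats of $M/e$ of rank $j$ are exactly the flats of $M$ of rank $j+1$ that contain $e$.
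\end{proposition}

\begin{proof}
Every flat of $M/e$ contains the loop $e$, and on sets containing $e$ we have $\rk_{M/e} = \rk_M - 1$.
\end{proof}

\section{The $f$- and $h$-vectors} \label{sec:fh}

If the largest faces of a simplicial complex $\Delta$ have $r$ vertices, its \emph{$h$-vector} is given by
\begin{equation} \label{hdef}
\sum_{k \geq 0} h_k(\Delta)\, t^k = \sum_{\sigma \in \Delta} t^{|\sigma|} (1-t)^{r-|\sigma|}.
\end{equation}
In particular, $h_k(\Delta) = 0$ for $k > r$.

We extend the usual flag vectors in two ways: we allow the rank $0$, and we impose a condition on the smallest flat.

\begin{definition}
Let $M$ have rank $d$, let $X \subseteq E$, and let $S, T \subseteq \{0,\dots,d-1\}$.
\begin{enumerate}
\item A \emph{$T$-chain} is a chain of flats $F_1 \subsetneq \dots \subsetneq F_k \subsetneq F_{k+1} = E$ such that $T$ is the set of ranks of $F_1,\dots,F_k$. It \emph{avoids} $X$ if $F_1 \cap X = \emptyset$. (For $T = \emptyset$ there is one chain, and it has $F_1 = E$.)
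\item Let $f_T(M,X)$ be the number of $T$-chains that avoid $X$, and put
\[
h_S(M,X) = \sum_{T \subseteq S} (-1)^{|S|-|T|} f_T(M,X).
\]
\end{enumerate}
\end{definition}

The usual \emph{flag $f$- and $h$-vectors} of $\Delta(M)$ have entries $f_S(M) = f_S(M,\emptyset)$ and $h_S(M) = h_S(M,\emptyset)$, for $S \subseteq \{1,\dots,d-1\}$.

\begin{proposition} \label{basic}
Let $M$ have rank $d$.
\begin{enumerate}
\item $h_\emptyset(M,X)$ equals $1$ if $X = \emptyset$, and $0$ otherwise.
\item If $X$ contains a loop of $M$, then $h_S(M,X) = 0$ for all $S$.
\item $h_k(\Delta(M))$ is the sum of $h_S(M)$ over the $k$-subsets $S$ of $\{1,\dots,d-1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the definition, and (2) holds because a loop lies in every flat. For (3), a face of $\Delta(M)$ with set of ranks $T$ contributes $\sum_{S} (-1)^{|S|-|T|} t^{|S|}$ to \eqref{hdef}, where $S$ runs over the sets with $T \subseteq S \subseteq \{1,\dots,d-1\}$.
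\end{proof}

For a set $S$ of nonnegative integers, write $S' = \{s-1 : s \in S,\ s > 0\}$.

\begin{lem} \label{recursion}
Let $M$ have rank $d \geq 1$. List its nonloops in any order as $e_1,\dots,e_m$, and put $X_i = \{e_1,\dots,e_i\}$, with $X_0 = \emptyset$. For $0 \leq p \leq m$ and $S \subseteq \{0,\dots,d-1\}$, we have
\[
h_S(M,X_p) =
\begin{cases}
\displaystyle \sum_{i=p+1}^{m} h_{S'}(M/e_i, X_{i-1}) & \text{if } 0 \notin S, \\[3ex]
\displaystyle \sum_{i=1}^{p} h_{S'}(M/e_i, X_{i-1}) & \text{if } 0 \in S.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $T \subseteq S \setminus \{0\}$. The smallest flat of a $T$-chain has positive rank, so it contains some $e_i$. By Proposition~\ref{flats}, the number of $T$-chains for which $i$ is the least such index is $f_{T'}(M/e_i, X_{i-1})$. These chains avoid $X_p$ exactly when $i > p$. Hence
\begin{equation} \label{eq:without}
f_T(M,X_p) = \sum_{i=p+1}^{m} f_{T'}(M/e_i, X_{i-1}).
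\end{equation}
Adjoining $0_M$ is a bijection from $T$-chains to $(T \cup \{0\})$-chains, and all of the latter avoid $X_p$, since $X_p$ contains no loop. Thus $f_{T \cup \{0\}}(M,X_p)$ is the same sum taken over $1 \leq i \leq m$, and
\begin{equation} \label{eq:with}
f_{T \cup \{0\}}(M,X_p) - f_T(M,X_p) = \sum_{i=1}^{p} f_{T'}(M/e_i, X_{i-1}).
\end{equation}
As $T$ runs over the subsets of $S \setminus \{0\}$, the set $T'$ runs once over the subsets of $S'$. Take \eqref{eq:without} if $0 \notin S$ and \eqref{eq:with} if $0 \in S$, multiply by $(-1)^{|S'|-|T'|}$, and sum over $T$.
\end{proof}

\begin{cor} \label{nonneg}
We have $h_S(M,X) \geq 0$ for all $X \subseteq E$ and $S \subseteq \{0,\dots,\rk M-1\}$.
\end{cor}

\begin{proof}
Induct on $\rk M$. If $S = \emptyset$ (as it must be in rank $0$), or if $X$ contains a loop, use Proposition~\ref{basic}. Otherwise, list the nonloops with the elements of $X$ first and apply Lemma~\ref{recursion}.
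\end{proof}

\section{Weak Maps of Matroids}

Recall that $A \to B$ means $\II(B) \subseteq \II(A)$. This forces $\rk A \geq \rk B$, and the map is \emph{rank-preserving} if equality holds. We need only the following fact.

\begin{lem} \label{contract}
If $A \to B$ and $e$ is a nonloop of $B$, then $e$ is a nonloop of $A$ and $A/e \to B/e$.
\end{lem}

\begin{proof}
If $I \cup \{e\}$ is independent in $B$, then it is independent in $A$. Taking $I = \emptyset$ gives the first claim, and taking $I \in \II(B/e)$ gives the second.
\end{proof}

\section{The Independence Complex}

For completeness, we prove Theorem~\ref{summarythm}(2) by the standard deletion--contraction recurrence. This section is not used in the next. Write $H(M)$ for the polynomial \eqref{hdef} of $\Delta_I(M)$.

\begin{proposition}
If $A \to B$ is rank-preserving, then $H(A) \geq H(B) \geq 0$ coefficientwise.
\end{proposition}

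\begin{proof}
Induct on the size of the set $N$ of nonloops of $A$. If $N$ lies in every basis of $B$, then $\II(A)$ and $\II(B)$ both consist of all subsets of $N$, and $H(A) = H(B) = 1$.

Otherwise, some basis of $B$ misses some $e \in N$. This basis is also a basis of $A$, so deleting $e$ lowers neither rank. Splitting the independent sets according to whether they contain $e$ gives
\[
H(A) = H(A \setminus e) + t\,H(A/e), \qquad H(B) = H(B \setminus e) + t\,H(B/e),
\]
where the last term is omitted if $e$ is a loop of $B$. Both $A \setminus e$ and $A/e$ have fewer nonloops than $A$. Apply the induction hypothesis to $A \setminus e \to B \setminus e$. Apply it also to $A/e \to B/e$ if $e$ is a nonloop of $B$, and to $A/e \to A/e$ if $e$ is a loop of $B$.
\end{proof}

\section{Proof of the Main Theorem}

We prove a stronger statement, in which $X$ is arbitrary and the ranks may differ.

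\begin{thm} \label{finalthm}
Let $A \to B$ be a weak map. For all $X \subseteq E$ and $S \subseteq \{0,\dots,\rk B-1\}$,
\[
h_S(A,X) \geq h_S(B,X).
\]
\end{thm}

\begin{proof}
Induct on $\rk B$. If $S = \emptyset$ (as it must be when $\rk B = 0$), the two sides are equal by Proposition~\ref{basic}(1). If $X$ contains a loop of $B$, the right side is $0$ by Proposition~\ref{basic}(2), and Corollary~\ref{nonneg} applies.

In the remaining case $\rk B \geq 1$ and
\[
X \subseteq \{\text{nonloops of } B\} \subseteq \{\text{nonloops of } A\}.
\]
So we can list the nonloops of $A$ as $e_1,\dots,e_m$ in such a way that $X = \{e_1,\dots,e_p\}$ and the nonloops of $B$ are $e_1,\dots,e_q$, where $p \leq q \leq m$. Expand both sides by Lemma~\ref{recursion}, using $e_1,\dots,e_m$ for $A$ and $e_1,\dots,e_q$ for $B$.

An index $i \leq q$ occurs in both sums or in neither. For such an index we have $A/e_i \to B/e_i$ by Lemma~\ref{contract}, and $S' \subseteq \{0,\dots,\rk(B/e_i)-1\}$, so by induction
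\[
h_{S'}(A/e_i, X_{i-1}) \geq h_{S'}(B/e_i, X_{i-1}).
\]
An index $i > q$ can occur only in the sum for $A$, and its term is nonnegative by Corollary~\ref{nonneg}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{mainthm} and~\ref{summarythm}(1)]
Taking $X = \emptyset$ gives $h_S(A) \geq h_S(B)$ for all $S \subseteq \{1,\dots,\rk B-1\}$. When the ranks are equal, this is Theorem~\ref{mainthm}. For arbitrary ranks, sum these inequalities over $|S| = k$. By Proposition~\ref{basic}(3), the right side becomes $h_k(\Delta(B))$. The left side is at most $h_k(\Delta(A))$, because the terms it omits are nonnegative by Corollary~\ref{nonneg}.
\end{proof}

We end with an example that shows why the list is chosen afresh after each contraction. For a fixed order on $E$, label a maximal chain $0_M = F_0 \subsetneq \dots \subsetneq F_d = E$ by the word with letters $\min(F_i \setminus F_{i-1})$. It is classical that $h_S(M)$ counts the words with descent set $S$ \cite{S74,B}. One might therefore hope to lift the chains of $B$ to $A$ while keeping their descent sets.

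\begin{example}
On $E = \{1,\dots,5\}$, let $A$ have the single circuit $1245$ and let $B$ have the single circuit $12$. Then $A \to B$ is rank-preserving. The chain $\emptyset \subset 5 \subset 125 \subset 1245 \subset E$ of $B$ has word $5143$, with descent set $\{1,3\}$. Exactly two maximal chains of $A$ are carried to it by closure in $B$. Their words are $5123$ and $5213$, and neither has that descent set. The obstruction is the element $2$, which becomes a loop of $B$, but not of $A$, once $5$ and $1$ are contracted. At that point the proof of Theorem~\ref{finalthm} lists $2$ after $3$ and $4$, so the step from $15$ to $1245$ is indexed by $4$, just as the corresponding step is in $B$.
\end{example}

\end{document}
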